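\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage[british]{babel}
\usepackage{lmodern}
\usepackage[a4paper,margin=29mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\D}{\mathbb{D}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Hh}{\mathcal H}
\newcommand{\Sp}{\operatorname{Sp}}
\newcommand{\simc}{\operatorname{sim}}
\newcommand{\supp}{\operatorname{supp}}

\title{Transfer of similarity to contractions by divided differences:
a short proof of Douglas's conjecture}
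\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\theta$ be a non-constant inner function and $A$ a Hilbert space
operator whose spectrum contains no singularity of $\theta$.
Confirming a conjecture of R.G.~Douglas, Badea recently showed that
$A$ is similar to a contraction exactly when $\theta(A)$ is.  We give a
short proof of this theorem in its full generality.  The new norm of a
vector $x$ is the $L^2$ norm, on the unit circle, of the divided
difference $(\theta(\zeta)-\theta(A))(\zeta-A)^{-1}x$.  The mean value
property and Pythagoras' theorem give one identity, from which both
implications follow.  Blaschke products and singular inner functions
need no separate treatment, and von Neumann's inequality is not used.
\end{abstract}

%%=====================================================================
\section{Introduction and preliminaries}
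%%=====================================================================

\subsection{Operators similar to contractions}
A bounded operator $A$ on a complex Hilbert space $\Hh$ is
\emph{similar to a contraction} if $\|XAX^{-1}\|\le1$ for some
invertible $X$.  The infimum of $\|X\|\,\|X^{-1}\|$ over such $X$ is
written $\simc(A)$.  Call a bounded operator $H$ \emph{coercive} if
$H\ge hI$ for some $h>0$, and put
$\langle x,y\rangle_H=\langle Hx,y\rangle$, with associated norm
$\|\cdot\|_H$.  A \emph{Lyapunov operator} for $A$ is a coercive $H$
such that $A^*HA\le H$.  The substitutions $H=X^*X$ and $X=H^{1/2}$
show that $A$ is similar to a contraction precisely when it has a
Lyapunov operator.

\subsection{Douglas's conjecture}
Douglas's conjecture is the implication
\begin{equation}\label{eq:douglas}
 \theta(A)\ \text{similar to a contraction}
 \quad\Longrightarrow\quad
 A\ \text{similar to a contraction}
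\end{equation}
for a non-constant Blaschke product $\theta$ whose poles stay at a
positive distance from the spectrum $\sigma(A)$.  The case
$\theta(z)=z^n$ appears in Halmos's survey \cite{Halmos}.  Mascioni
\cite{Mascioni} settled finite products, and other proofs of his result
are in \cite{LS} and \cite{DEY}.  Stessin \cite{Stessin} allowed
infinitely many zeros $a_j$, provided that
$\sum_j(1-|a_j|^2)^{1/2}<\infty$.  Further cases are due to Kazas and
Kelley, whose method rests on Clark measures.  We take this history
from \cite[Section~1.2]{Badea}.

Badea \cite[Theorems~2.1 and~3.2]{Badea} proved the conjecture and
extended it to inner functions; we know of no other proof in this
generality.  From a Lyapunov operator $H$ for $\theta(A)$ he constructs
a coercive solution $Q$ of
\begin{equation}\label{eq:defect}
 Q-A^*QA=H-\theta(A)^*H\theta(A).
\end{equation}
His construction follows the canonical factorisation of $\theta$.  For
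the Blaschke part he telescopes an identity for a single factor, and
passes to the limit by means of estimates for the partial products at
$A$.  For the singular part he integrates a second identity against the
singular measure and along an operator semigroup.  The two solutions,
each with its own lower bound, are then combined.  The converse of
\eqref{eq:douglas} is also proved in two parts, by von Neumann's
inequality and by a semigroup argument.

\subsection{Our contribution}
We keep Badea's plan of solving \eqref{eq:defect}, but solve it in one
step, for all inner functions at once:
\[
 Q=\int_\T D(\zeta)^*HD(\zeta)\,dm(\zeta),\qquad
 D(z)=\frac{\theta(z)-\theta(A)}{z-A}.
\]
The function $D$ is bounded and holomorphic inside the unit circle,
while $D/\theta$ is bounded and holomorphic outside it and vanishes at
infinity.  As a result, each side of the algebraic identity
\[
 \zeta D(\zeta)x+\theta(A)x=AD(\zeta)x+\theta(\zeta)x
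\]
is an orthogonal sum in $L^2(\T;\Hh)$, and taking norms gives
\eqref{eq:defect}.  The same computation yields the converse of
\eqref{eq:douglas}.  The factors of $\theta$ serve only to state the
hypothesis: the argument involves no operator products, series or
semigroups.  In their place it uses the defining property of an inner
function, that $|\theta|=1$ almost everywhere on the circle.

The ingredients have well-known antecedents.  Renorming $\Hh$ through
an embedding in a vector-valued Hardy space is Rota's idea \cite{Rota}.
When $A$ is a scalar, $D$ is the conjugate reproducing kernel of the
model space $H^2\ominus\theta H^2$; see \cite{Sarason}.  Recognising
elements of that space by dividing by $\theta$ and passing to the
exterior of the disc goes back to Douglas, Shapiro and Shields
\cite{DSS}.  Gram operators of kernel functions with an operator
argument, and the Stein identities they satisfy, are standard in
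interpolation theory; see \cite{BBH}.  What we add is the observation
that these devices prove the transfer theorem directly.  The theorem,
the identity \eqref{eq:defect} and, as it turns out, the operator $Q$
itself are Badea's.

\subsection{Organisation of the paper}
The complete proof consists of Lemma~\ref{lem:means}, at the end of
this section, and the proof of Theorem~\ref{thm:main} in
Section~\ref{sec:transfer}.  Section~\ref{sec:factors}, on which the
proof does not depend, checks that $Q$ agrees with the explicit series
and integral of \cite{Badea}.  The variants and counterexamples in
\cite[Sections~4--7]{Badea} are not discussed here.

\subsection{Notation and the functional calculus for inner functions}
\label{sec:notation}
We write $\D$ for the open unit disc, $\T$ for its boundary, $m$ for
normalised arc length on $\T$, and $R(z,A)=(zI-A)^{-1}$.  An
\emph{inner function} is a holomorphic map
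$\theta\colon\D\to\overline\D$ whose radial limits $\theta(\zeta)$ have
modulus one for almost every $\zeta\in\T$.

We recall the classical facts that give $\theta(A)$ a meaning; see
\cite[Chapter~II]{Garnett}.  The inner functions are the functions
$\theta=\eta BS_\mu$, where $|\eta|=1$,
\[
 B=\prod_jb_{a_j},\qquad
 b_a(z)=\frac{|a|}{a}\,\frac{a-z}{1-\overline az},\qquad
 S_\mu(z)=\exp\Bigl(-\int_\T\frac{1+\overline\xi z}{1-\overline\xi z}
 \,d\mu(\xi)\Bigr).
\]
Here $b_0(z)=z$, the zeros $a_j\in\D$ satisfy
$\sum_j(1-|a_j|)<\infty$, and $\mu$ is a finite positive singular
measure.  As in \cite{Badea}, the \emph{reflected singularity set} is
\[
 \Sp(\theta)=\overline{\{1/\overline{a_j}:a_j\ne0\}}\cup\supp\mu .
\]
The product and the integral converge locally uniformly on the open set
$\Omega=\C\setminus\Sp(\theta)\supset\D$, and extend $\theta$
holomorphically to it.  Outside $\overline\D$, the set $\Omega$ omits
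only the isolated poles $1/\overline{a_j}$, and
\begin{equation}\label{eq:reflection}
 \theta(z)=1\big/\,\overline{\theta(1/\overline z)}
 \qquad(z\in\Omega,\ |z|>1).
\end{equation}
In particular $|\theta|\ge1$ there, and for almost every $\zeta\in\T$
we have $\theta(r\zeta)\to\theta(\zeta)$ as $r\to1$ from either side.

From now on we assume the separation hypothesis
\begin{equation}\label{eq:separation}
 \sigma(A)\cap\Sp(\theta)=\varnothing .
\end{equation}
We do not assume that $\sigma(A)\subset\overline\D$, or that $\Omega$
is connected.  Fix a contour $\Gamma$ surrounding $\sigma(A)$ in
$\Omega$.  For $f$ holomorphic on $\Omega$, the Riesz--Dunford calculus
gives $f(A)=\frac1{2\pi i}\int_\Gamma f(w)R(w,A)\,dw$.  We put
$T=\theta(A)$.

\subsection{A preliminary result}
The divided difference $d(z,w)=(\theta(z)-\theta(w))/(z-w)$, with
$d(z,z)=\theta'(z)$, is holomorphic on $\Omega\times\Omega$.  Apply the
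functional calculus in the second variable and set $D(z)=d(z,A)$.  Then
$D$ is holomorphic on all of $\Omega$, including $\sigma(A)$, and
\begin{equation}\label{eq:D}
 (zI-A)D(z)=\theta(z)I-T,\qquad D(z)A=AD(z).
\end{equation}

\begin{lemma}[Two vanishing means]\label{lem:means}
The norm limit $D(\zeta)=\lim_{r\to1}D(r\zeta)$ exists for almost every
$\zeta\in\T$.  It is a bounded measurable function of $\zeta$ that
satisfies \eqref{eq:D}, and
\begin{equation}\label{eq:means}
 \int_\T\zeta D(\zeta)\,dm(\zeta)=0,\qquad
 \int_\T\overline{\theta(\zeta)}D(\zeta)\,dm(\zeta)=0 .
\end{equation}
\end{lemma}

\begin{proof}
Let $K\subset\Omega$ be a compact neighbourhood of $\sigma(A)$.  On $K$
the function $D$ is continuous, and on $\Omega\setminus\sigma(A)$ it
equals $(\theta(z)I-T)R(z,A)$.  So the two-sided limit exists at every
$\zeta\in\T\cap\sigma(A)$ and at almost every other $\zeta\in\T$, and
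\eqref{eq:D} passes to the limit.  Since $(1+|z|)\|R(z,A)\|$ is bounded
off $K$, there is also a constant $C$ with
\[
 \|D(z)\|\le C\,\frac{1+|\theta(z)|}{1+|z|}\qquad(z\in\Omega).
\]
For $|z|<1$ we have $|\theta|\le1$, so $zD(z)$ is bounded and
holomorphic there, and vanishes at $0$.  For $|z|>1$ we have
$|\theta|\ge1$, so $D(z)/\theta(z)$ is bounded there, extends
holomorphically across the poles of $\theta$, and vanishes at $\infty$.
By the mean value property, the first function has mean zero on every
circle $|z|=r<1$, and the second on every circle $|z|=r>1$.  Let
$r\to1$.  Dominated convergence gives \eqref{eq:means}, because
$1/\theta=\overline\theta$ almost everywhere on $\T$.
\end{proof}

%%=====================================================================
\section{The transfer theorem for inner functions}
\label{sec:transfer}
%%=====================================================================

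\begin{theorem}[Badea's transfer theorem]\label{thm:main}
Let $\theta$ be a non-constant inner function and let $A$ satisfy
\eqref{eq:separation}.  Then
\[
 \theta(A)\ \text{is similar to a contraction}
 \iff A\ \text{is similar to a contraction}.
\]
More precisely, for every coercive $H$ the bounded operator
\begin{equation}\label{eq:Q}
 Q=\int_\T D(\zeta)^*HD(\zeta)\,dm(\zeta)
\end{equation}
is coercive and satisfies
\begin{equation}\label{eq:stein}
 Q-A^*QA=H-\theta(A)^*H\theta(A).
\end{equation}
If $H$ is a Lyapunov operator for $\theta(A)$, then $Q$ is one for $A$.
If $H$ is a Lyapunov operator for $A$, then it is also one for
$\theta(A)$.
\end{theorem}

\begin{proof}
\emph{The identity.}  Let $x\in\Hh$.  By \eqref{eq:D}, for almost every
$\zeta\in\T$,
\begin{equation}\label{eq:two-sums}
 \zeta D(\zeta)x+Tx=AD(\zeta)x+\theta(\zeta)x .
\end{equation}
By \eqref{eq:means},
\[
 \int_\T\langle\zeta D(\zeta)x,Tx\rangle_H\,dm=0,\qquad
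 \int_\T\langle AD(\zeta)x,\theta(\zeta)x\rangle_H\,dm=0 .
\]
As $|\zeta|=|\theta(\zeta)|=1$, Pythagoras' theorem, applied to each
side of \eqref{eq:two-sums}, gives
\begin{equation}\label{eq:pythagoras}
 \int_\T\|D(\zeta)x\|_H^2\,dm+\|Tx\|_H^2
 =\int_\T\|AD(\zeta)x\|_H^2\,dm+\|x\|_H^2 .
\end{equation}
Since $A$ commutes with $D(\zeta)$, the two integrals equal
$\langle Qx,x\rangle$ and $\langle QAx,Ax\rangle$.  This proves
\eqref{eq:stein}.

\emph{Coercivity.}  By \eqref{eq:D} and $\int_\T\theta\,dm=\theta(0)$,
\begin{align*}
 (1+\|A\|)^2\int_\T\|D(\zeta)x\|^2\,dm
 &\ge\int_\T\|\theta(\zeta)x-Tx\|^2\,dm\\
 &=(1-|\theta(0)|^2)\|x\|^2+\|\theta(0)x-Tx\|^2 .
\end{align*}
Hence, if $H\ge hI$ with $h>0$,
\begin{equation}\label{eq:lower}
 Q\ge h\,\frac{1-|\theta(0)|^2}{(1+\|A\|)^2}\,I ,
\end{equation}
and $|\theta(0)|<1$ because $\theta$ is not constant.

\emph{Conclusion.}  If $T^*HT\le H$, then $A^*QA\le Q$ by
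\eqref{eq:stein}.  If $A^*HA\le H$, then the integral on the right of
\eqref{eq:pythagoras} is at most the one on the left, so
$\|Tx\|_H\le\|x\|_H$.
\end{proof}

\begin{corollary}[Similarity constants]
Under the hypotheses of Theorem~\ref{thm:main},
\[
 \simc(\theta(A))\le\simc(A)\le
 \frac{1+\|A\|}{\sqrt{1-|\theta(0)|^2}}\,
 \Bigl\|\int_\T D^*D\,dm\Bigr\|^{1/2}\simc(\theta(A)).
\]
\end{corollary}

\begin{proof}
The similarity constant of an operator is the infimum of
$(\|H\|\,\|H^{-1}\|)^{1/2}$ over its Lyapunov operators.  So the first
inequality follows from the last assertion of the theorem.  For the
second, use $Q\le\|H\|\int_\T D^*D\,dm$ and \eqref{eq:lower} with
$h=\|H^{-1}\|^{-1}$.
\end{proof}

\begin{example}[Powers]
For $\theta(z)=z^n$ we have
$D(\zeta)=\sum_{k=0}^{n-1}\zeta^{n-1-k}A^k$.  By Parseval's identity,
\eqref{eq:Q} becomes the familiar renorming
$\|x\|_Q^2=\sum_{k=0}^{n-1}\|A^kx\|_H^2$.
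\end{example}

%%=====================================================================
\section{Blaschke products and singular inner factors}
\label{sec:factors}
%%=====================================================================

The statements in \cite{Badea} include a formula for the Lyapunov
operator in terms of the zeros and the singular measure of $\theta$.
For completeness, we show that it defines the same operator as
\eqref{eq:Q}.  Put $B_0=1$, $B_n=\prod_{j\le n}b_{a_j}$, and
\[
 e_j(z)=\frac{\sqrt{1-|a_j|^2}}{1-\overline{a_j}z}\,B_{j-1}(z),\qquad
 f_{s,\xi}(z)=\frac{\sqrt2\,B(z)S_{s\mu}(z)}{1-\overline\xi z}
 \quad(0\le s\le1,\ \xi\in\supp\mu).
\]
The $e_j$ form the Takenaka--Malmquist system, and continuous analogues
of it for singular factors go back to Ahern and Clark \cite{AC}.  The
two identities that end the next proof are scalar forms of those used
in \cite{Badea}.

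\begin{proposition}[Badea's formula]\label{prop:formula}
The operator \eqref{eq:Q} satisfies
\begin{equation}\label{eq:formula}
 Q=\sum_je_j(A)^*He_j(A)
 +\int_0^1\!\!\int_\T f_{s,\xi}(A)^*Hf_{s,\xi}(A)\,d\mu(\xi)\,ds ,
\end{equation}
where the series and the integral converge absolutely in operator norm.
\end{proposition}

\begin{proof}
\emph{Reduction to scalars.}  Let $(g_t)$ be a measurable family of
holomorphic functions on $\Omega$, and let $\nu$ be a $\sigma$-finite
measure with $\int\max_\Gamma|g_t|^2\,d\nu(t)<\infty$.  Put
$k(z,w)=\int g_t(z)\overline{g_t(w)}\,d\nu(t)$.  By Fubini's theorem,
\[
 \int g_t(A)^*Hg_t(A)\,d\nu(t)
 =\frac1{4\pi^2}\int_\Gamma\!\int_\Gamma
 k(z,w)\,R(w,A)^*HR(z,A)\,dz\,d\overline w ,
\]
and the integral on the left converges absolutely in norm.

Both sides of \eqref{eq:formula} arise from such families.  On the
left, the family is $d(\zeta,\cdot)$, $\zeta\in\T$, formed with the
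boundary values of $\theta$.  It is uniformly bounded on $\Gamma$: by
continuity when $\zeta$ is near $\Gamma$, and by the quotient formula
otherwise.  On the right, the $B_n$ and the $S_{s\mu}$ are uniformly
bounded on $\Gamma$.  Moreover $|1-\overline az|$ does not vanish, and
so is bounded below, for $z\in\Gamma$ and $a$ in the compact set
$\overline{\{a_j\}}\cup\supp\mu$.  Thus
$\max_\Gamma|e_j|^2=O(1-|a_j|)$ and $\max_\Gamma|f_{s,\xi}|=O(1)$.  It
therefore suffices to show that both kernels satisfy
\begin{equation}\label{eq:kernel}
 (1-z\overline w)\,k(z,w)=1-\theta(z)\overline{\theta(w)}
 \qquad(z,w\in\Gamma),
\end{equation}
since this determines $k$ almost everywhere on $\Gamma\times\Gamma$.

\emph{The two kernels.}  For the first family, write
\eqref{eq:two-sums} for the scalar operators $z$ and $w$ on $\C$, with
$x=1$, and take the inner product of the two equations in $L^2(m)$.
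The cross terms vanish by Lemma~\ref{lem:means}.  What remains is
$k(z,w)+\theta(z)\overline{\theta(w)}=z\overline w\,k(z,w)+1$, which is
\eqref{eq:kernel}.  For the second family, direct computation gives
\begin{align*}
 (1-z\overline w)\,e_j(z)\overline{e_j(w)}
 &=B_{j-1}(z)\overline{B_{j-1}(w)}-B_j(z)\overline{B_j(w)},\\
 (1-z\overline w)\int_\T f_{s,\xi}(z)\overline{f_{s,\xi}(w)}\,d\mu(\xi)
 &=-B(z)\overline{B(w)}\,\frac{d}{ds}
 \Bigl(S_{s\mu}(z)\overline{S_{s\mu}(w)}\Bigr).
\end{align*}
Summing the first line over $j$, integrating the second over
$0\le s\le1$ and adding the results, we obtain \eqref{eq:kernel}.
\end{proof}

%%=====================================================================
\section{Declaration of AI use}
%%=====================================================================

The argument and the text of this paper were produced by an AI language
model, working from \cite{Badea}.

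\end{document}
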